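\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\K}{\mathbf{K}}
\newcommand*{\KD}{\mathbf{KD}}
\newcommand*{\KT}{\mathbf{KT}}
\newcommand*{\KB}{\mathbf{KB}}
\newcommand*{\SF}{\mathbf{S4}}
\newcommand*{\Acc}{\mathrm{Acc}}
\newcommand*{\LS}{\mathrm{G}}
\newcommand*{\Var}{\mathrm{V}}
\newcommand*{\eps}{\varepsilon}

\title{Craig, Lyndon, and uniform interpolation for normal modal logics with modal reduction principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
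We characterize interpolation for normal polymodal logics axiomatized by an arbitrary set of reduction principles $\Box_v p \to \Box_u p$, where $u$ and $v$ are words of modalities and $v$ is nonempty.
We first prove that the Craig and Lyndon interpolation properties are both equivalent to a refinement property of the ordered monoid presented by the axioms, and that they are undecidable for finite sets of axioms.
We then give a general obstruction to interpolation in normal logics, and use it to determine which Lemmon--Scott axioms yield Craig, Lyndon, or deductive interpolation.
Finally, we show that a normal logic has uniform Lyndon interpolation as soon as it has uniform and Lyndon interpolation.
For one modality, we obtain complete classifications of Craig, Lyndon, uniform, and uniform Lyndon interpolation, both for all sets of axioms $\Box^n p \to \Box^m p$ and for all logics $\K + \Diamond^i\Box^j p \to \Box^k\Diamond^l p$.
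\end{abstract}

\section{Introduction}

A $\Diamond$-free modal reduction principle is an axiom $\Acc_{m,n}$: $\Box^n p \to \Box^m p$.
It expresses the inclusion $R^m \subseteq R^n$, and reflexivity, transitivity, and density are special cases.
With several modalities the exponents become words, and the resulting normal logics are the \emph{grammar logics} of Fari\~nas del Cerro and Penttonen \cite{FP88}.
All these principles are Lemmon--Scott axioms \cite{LS77}, so the logics are Kripke complete.
Their other basic properties have been much harder to determine.
For example, the finite model property of $\K + \Acc_{m,n}$ for $n > m > 1$ was established only recently, by Knudstorp \cite{Knu25}.

Sato \cite{Sat25} proved that adding any $\Acc_{m,n}$ to the pure logic of necessitation $\mathbf{N}$ gives a logic with the uniform Lyndon interpolation property (ULIP), and hence with the Craig (CIP), Lyndon (LIP), and uniform (UIP) interpolation properties.
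The purpose was a comparison with the normal logics $\K + \Acc_{m,n}$, for which only partial results were available.
The results closest to ours are the following.
\begin{itemize}
  \item Universal Horn frame conditions yield interpolation.
  Gabbay \cite{Gab72} proved CIP of $\K + \Acc_{m,1}$, and Marx \cite{Mar95,Mar99} gave a general sufficient condition in terms of bisimulation products.
  Kuznets \cite{Kuz16} proved LIP for Horn conditions and for a family of transitive Lemmon--Scott logics.
  Dvorkin \cite{Dvo26} derived LIP from bisimulation products, and Lyon \cite{Lyo26} proved a strong form of LIP for context-free grammar logics with converses.
  \item Particular existential conditions destroy it.
  Marx \cite{Mar95} refuted CIP for the density axiom $\Acc_{1,2}$, and Marx and Areces \cite{MA98} gave a frame-based test for failure with many applications.
  \item UIP fails in $\SF$, by Ghilardi and Zawadowski \cite{GZ95}, and in $\mathbf{K4}$, by B\'ilkov\'a \cite{Bil07}.
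  Kurahashi \cite{Kur20} proved ULIP of $\K$, $\KT$, and $\KB$, among others.
\end{itemize}

In this paper we find the exact boundary between the positive and the negative cases.
Write $u \preceq v$ if the inclusion $R_u \subseteq R_v$ follows from the axioms by rewriting words.
Our main result, Theorem \ref{thm:main}, applies to any set of axioms $\Box_v p \to \Box_u p$ with $v$ nonempty.
It states that CIP and LIP are both equivalent to the following condition:
\begin{quote}
whenever $u \preceq v$, one can pass from $u$ to $v$ by first replacing letters with equivalent words, and then replacing factors with single letters above them.
\end{quote}
When the axioms never increase length, or never decrease it, this is a converse to the Horn theorems above.
In general the condition also admits logics such as $\K + \Box p \leftrightarrow \Box^{d+1} p$, and it is undecidable.

We also prove the following.
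\begin{itemize}
  \item A normal logic with deductive interpolation is contained in $\KD$ if it is valid in every finite frame in which some point sees, and is seen by, all points (Theorem \ref{thm:hub}).
  \item In every normal logic, ULIP is equivalent to the conjunction of UIP and LIP (Theorem \ref{thm:ulip}).
  \item For one modality, we classify CIP, LIP, UIP, and ULIP for every Lemmon--Scott axiom (Theorem \ref{thm:ls}) and for every set of axioms $\Acc_{m,n}$ (Theorem \ref{thm:sets}).
\end{itemize}
In particular, $\K + \Acc_{m,n}$ has CIP exactly when $n \le 1$ or $m = n$.
It has UIP exactly when $n = 0$, $m = n$, or $(m,n) = (0,1)$.

Section \ref{sec:prelim} fixes notation and recalls the standard tools.
Section \ref{sec:grammar} proves the main theorem.
Section \ref{sec:hub} presents the general obstruction, and Section \ref{sec:ulip} treats the uniform properties and completes the classifications.

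\section{Preliminaries} \label{sec:prelim}

Fix a finite nonempty alphabet $\Sigma$, with a modality $\Box_a$ for each $a \in \Sigma$.
A \emph{logic} is a normal modal logic in this language.
The least logic is $\K$, and $\KD = \K + \{\Diamond_a \top \mid a \in \Sigma\}$.
For a word $u = a_1 \cdots a_k$, let $\Box_u = \Box_{a_1} \cdots \Box_{a_k}$, and define $\Diamond_u$ likewise.
We put $\Box^{\le d}\varphi = \bigwedge_{|u| \le d} \Box_u \varphi$.

In a frame $(W, (R_a)_{a \in \Sigma})$, we write $x R_u y$ if there is a path from $x$ to $y$ with label $u$.
Paths may repeat points, and $R_\eps$ is the identity for the empty word $\eps$.
An \emph{$L$-frame} is a frame validating $L$.
We do not require p-morphisms to be surjective.
When $|\Sigma| = 1$, we identify a word with its length.

\subsection{Grammar logics and Lemmon--Scott logics}

The \emph{Lemmon--Scott axiom} $\LS(u,v;u',v')$ is $\Diamond_u \Box_v p \to \Box_{u'} \Diamond_{v'} p$.
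It is valid in a frame if and only if
\[
  x R_u y \text{ and } x R_{u'} y' \quad\text{imply}\quad y R_v z \text{ and } y' R_{v'} z \text{ for some } z.
\]
It axiomatizes the same logic as $\LS(u',v';u,v)$.
We call it \emph{Horn} if $|v| + |v'| \le 1$.
In that case the conclusion of the frame condition is a single edge or equality between $y$ and $y'$.

\begin{fact}[cf.\ \cite{LS77,BRV01}] \label{fact:canonical}
  A logic axiomatized by Lemmon--Scott axioms and variable-free formulae is valid in its canonical frame, and so is Kripke complete.
\end{fact}

The axiom $\Acc_{u,v}$ is $\Box_v p \to \Box_u p$, that is, $\LS(\eps,v;u,\eps)$.
It expresses $R_u \subseteq R_v$, and it is Horn when $|v| \le 1$.

\begin{definition}
  Let $\Gamma \subseteq \Sigma^* \times \Sigma^*$, possibly infinite.
  \begin{itemize}
    \item The \emph{grammar logic} $\K(\Gamma)$ is $\K + \{\Acc_{u,v} \mid (u,v) \in \Gamma\}$.
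    \item The relation $\preceq$ is the least preorder on $\Sigma^*$ that contains $\Gamma$ and is compatible with concatenation.
    We write $u \approx v$, and call $u$ and $v$ \emph{equivalent}, if $u \preceq v \preceq u$.
    \item $\Gamma$ is \emph{proper} if $v \ne \eps$ for all $(u,v) \in \Gamma$.
  \end{itemize}
\end{definition}

If $u \preceq v$, then $\K(\Gamma) \vdash \Acc_{u,v}$.
If $\Gamma$ is proper, then $u \preceq \eps$ holds only for $u = \eps$.

\subsection{Five interpolation properties}

Let $\Var^+(\varphi)$ and $\Var^-(\varphi)$ be the sets of variables with a positive and a negative occurrence in $\varphi$, and let $\Var(\varphi)$ be their union.
The symbol $\bullet$ ranges over $\{+,-\}$.
We write $X \vdash_L \psi$ if $\psi$ is derivable from $X$ and the theorems of $L$ by modus ponens and necessitation.
Recall that $X \cup \{\varphi\} \vdash_L \psi$ if and only if $X \vdash_L \Box^{\le d}\varphi \to \psi$ for some $d$.

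\begin{definition}
  Let $L$ be a logic.
  \begin{itemize}
    \item $L$ has \emph{CIP} if, whenever $L \vdash \varphi \to \psi$, there is $\chi$ with $L \vdash \varphi \to \chi$, $L \vdash \chi \to \psi$, and $\Var(\chi) \subseteq \Var(\varphi) \cap \Var(\psi)$.
    It has \emph{LIP} if we can also require $\Var^\bullet(\chi) \subseteq \Var^\bullet(\varphi) \cap \Var^\bullet(\psi)$.
    \item $L$ has the \emph{deductive interpolation property (DIP)} if, whenever $\varphi \vdash_L \psi$, there is $\chi$ with $\varphi \vdash_L \chi$, $\chi \vdash_L \psi$, and $\Var(\chi) \subseteq \Var(\varphi) \cap \Var(\psi)$.
    \item $L$ has \emph{ULIP} if, for every $\varphi$ and all finite sets $P^+, P^-$ of variables, there is a \emph{post-interpolant} $\chi$ such that:
    (i) $\Var^\bullet(\chi) \subseteq \Var^\bullet(\varphi) \setminus P^\bullet$;
    (ii) $L \vdash \varphi \to \chi$;
    (iii) $L \vdash \chi \to \psi$ whenever $L \vdash \varphi \to \psi$ and $\Var^\bullet(\psi) \cap P^\bullet = \emptyset$ for both signs.
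    Erasing all signs gives the definition of \emph{UIP}.
  \end{itemize}
\end{definition}

ULIP implies both UIP and LIP \cite{Kur20}.
Each of these implies CIP, and CIP implies DIP.

\subsection{Bisimulation products}

Let $(W,(R_a))$ be the canonical frame of $L$.
With the Stone topology, $W$ is compact Hausdorff and each $R_a$ is closed.
A \emph{bisimulation} on this frame is a relation $Z \subseteq W \times W$ satisfying the back and forth conditions for each $R_a$, with no condition on variables.
The next proposition is Marx's method \cite{Mar99} in its Lyndon form (cf.\ \cite{Dvo26}).
We include the proof because we need $Z$ to be closed.

\begin{proposition} \label{prop:product}
  Suppose that every nonempty closed bisimulation $Z$ on the canonical frame of $L$ carries relations $S_a$ such that $(Z,(S_a))$ is an $L$-frame and both projections $Z \to W$ are p-morphisms.
  Then $L$ has LIP.
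\end{proposition}
\begin{proof}
  Suppose that $\varphi \to \psi$ has no Lyndon interpolant. We show that it is not a theorem.
  Let $\Phi$ be the set of all $\chi$ with $\Var^\bullet(\chi) \subseteq \Var^\bullet(\varphi) \cap \Var^\bullet(\psi)$ for both signs.
  It contains $\top$ and $\bot$ and is closed under $\land$, $\lor$, $\Box_a$, and $\Diamond_a$.
  The set $Z = \{(x,y) \mid x \cap \Phi \subseteq y\}$ is closed.

  Let $(x,y) \in Z$.
  If $x R_a x'$, then $(x' \cap \Phi) \cup \{\eta \mid \Box_a \eta \in y\}$ is consistent, because $\Diamond_a \chi \in y$ for each $\chi \in x' \cap \Phi$.
  If $y R_a y'$, then $\{\neg\chi \mid \chi \in \Phi \setminus y'\} \cup \{\eta \mid \Box_a \eta \in x\}$ is consistent, because $\Box_a \chi \notin x$ for each $\chi \in \Phi \setminus y'$.
  So $Z$ is a bisimulation.

  By assumption, $\{\chi \in \Phi \mid L \vdash \varphi \to \chi\} \cup \{\neg\psi\}$ extends to a point $y_0$.
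  Then $\{\varphi\} \cup \{\neg\chi \mid \chi \in \Phi \setminus y_0\}$ extends to a point $x_0$, and $(x_0,y_0) \in Z$.
  On the frame $(Z,(S_a))$, make $p$ true at $(x,y)$ exactly when
  \[
    p \in \Var^+(\varphi) \cap x \quad\text{or}\quad p \in \Var^-(\psi) \cap y.
  \]
  By the definition of $Z$, this truth set contains $\{(x,y) \in Z \mid p \in x\}$ if $p \in \Var^+(\varphi)$, and is contained in it if $p \in \Var^-(\varphi)$.
  Since the first projection is a p-morphism, monotonicity shows that $\varphi$ is true at $(x_0,y_0)$.
  The same argument with the second projection shows that $\neg\psi$ is true there.
\end{proof}

Let $Z_a$ be the componentwise relation on $Z$: $(x,y) \mathrel{Z_a} (x',y')$ if $x R_a x'$ and $y R_a y'$.
With $S_a = Z_a$, the projections are p-morphisms.
Hence variable-free theorems hold in $Z$, and Horn conditions hold in $Z$ because they hold in each coordinate.
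This gives the following known result.

\begin{corollary} \label{cor:horn}
  A logic axiomatized by Horn Lemmon--Scott axioms and variable-free formulae has LIP.
\end{corollary}

\subsection{Known cases of ULIP}

A logic is \emph{locally tabular} if it has only finitely many nonequivalent formulae in each finite set of variables.

\begin{fact}[\cite{Kur20}] \label{fact:kur}
  Let $|\Sigma| = 1$.
  The logics $\K$, $\KT$, and $\KB$ have ULIP.
  Adding variable-free axioms preserves ULIP.
  Every locally tabular logic with LIP has ULIP.
\end{fact}

\section{CIP and LIP of grammar logics} \label{sec:grammar}

Throughout this section, $\Gamma$ is proper.
The following condition combines the equidivisibility of semigroups \cite{MS69} with Riesz decomposition for the order.

\begin{definition}
  $\Gamma$ has the \emph{refinement property} if, whenever $u_1 u_2 \preceq v_1 v_2$, there are words $s,t$ satisfying one of the following:
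  \begin{align*}
    &\text{(R1)} & u_2 &\approx st, & u_1 s &\preceq v_1, & t &\preceq v_2; \\
    &\text{(R2)} & u_1 &\approx st, & s &\preceq v_1, & t u_2 &\preceq v_2.
  \end{align*}
  For letters $a_i$, an \emph{expansion} of $a_1 \cdots a_k$ is a word $w_1 \cdots w_k$ with $w_i \approx a_i$ for all $i$.
  For letters $b_j$, we write $w \sqsubseteq b_1 \cdots b_l$ if $w = w_1 \cdots w_l$ with $w_j \preceq b_j$ for all $j$.
\end{definition}

\begin{proposition} \label{prop:refine}
  $\Gamma$ has the refinement property if and only if, whenever $u \preceq v$, some expansion $w$ of $u$ satisfies $w \sqsubseteq v$.
\end{proposition}
\begin{proof}
  Assume the second condition and let $u_1 u_2 \preceq v_1 v_2$.
  It gives an equality of words $u_1' u_2' = v_1' v_2'$ with $u_i' \approx u_i$ and $v_j' \preceq v_j$.
  If $v_1' = u_1' s$, then (R1) holds with $t = v_2'$.
  Otherwise $u_1' = v_1' t$, and (R2) holds with $s = v_1'$.

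  Conversely, assume the refinement property.
  The case $v = \eps$ is trivial, so it suffices to prove the following for arbitrary words $u_i, v_j$, where $k \ge 0$ and $l \ge 1$:
  \begin{quote}
    if $u_1 \cdots u_k \preceq v_1 \cdots v_l$, then $u_1' \cdots u_k' = v_1' \cdots v_l'$ for some $u_i' \approx u_i$ and $v_j' \preceq v_j$.
  \end{quote}
  This is clear for $l = 1$.

  For $l = 2$ we use induction on $k$.
  If $k = 0$, refining $\eps\eps \preceq v_1 v_2$ gives $s = t = \eps$ by properness, so $\eps \preceq v_1$ and $\eps \preceq v_2$.
  If $k > 0$, refine $u_1 (u_2 \cdots u_k) \preceq v_1 v_2$.
  In case (R2), the required equality is $(st) u_2 \cdots u_k = s (t u_2 \cdots u_k)$.
  In case (R1) we have $u_2 \cdots u_k \preceq st$, so the induction hypothesis gives $u_2' \cdots u_k' = s't'$ with $s' \preceq s$ and $t' \preceq t$.
  The required equality is then $u_1 u_2' \cdots u_k' = (u_1 s') t'$.

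  For $l > 2$ we use induction on $l$.
  The case $l = 2$ gives $u_1' \cdots u_k' = v_1' z$ with $z \preceq v_2 \cdots v_l$.
  Write $z = z_1 \cdots z_k$, where $z_i$ is the part of $u_i'$ that lies in $z$.
  By the induction hypothesis, $z_1' \cdots z_k' = v_2' \cdots v_l'$ with $z_i' \approx z_i$ and $v_j' \preceq v_j$.
  Here $z_i'$ is empty whenever $z_i$ is.
  Replacing the suffix $z_i$ of each $u_i'$ by $z_i'$ finishes the proof.
\end{proof}

We now show that refinement is sufficient for LIP.
The componentwise relations $Z_a$ need not satisfy the axioms.
We therefore keep only those $a$-edges that can be subdivided, inside $Z$, according to every word equivalent to $a$.

\begin{proposition} \label{prop:positive}
  If $\Gamma$ has the refinement property, then $\K(\Gamma)$ has LIP.
\end{proposition}
\begin{proof}
  Let $Z$ be a nonempty closed bisimulation on the canonical frame.
  For a word $w$, let $Z_w$ be the corresponding composition of the relations $Z_a$.
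  Since $Z$ is compact Hausdorff, each $Z_w$ is closed.
  If $w \preceq b$ for a letter $b$, then $R_w \subseteq R_b$ by Fact \ref{fact:canonical}, and so $Z_w \subseteq Z_b$.
  Consequently,
  \begin{equation} \label{eq:contract}
    w \sqsubseteq v \quad\text{implies}\quad Z_w \subseteq Z_v.
  \end{equation}

  For each letter $a$, the family $\{Z_w \mid w \approx a\}$ is downward directed.
  Indeed, let $w_1 \approx a \approx w_2$.
  Proposition \ref{prop:refine} gives an expansion $w$ of $w_1$ with $w \sqsubseteq w_2$.
  Then $w \approx a$ and $w \sqsubseteq w_1$, so $Z_w \subseteq Z_{w_1} \cap Z_{w_2}$.

  Define $S_a = \bigcap_{w \approx a} Z_w$.
  We claim that, for every word $u = a_1 \cdots a_k$,
  \begin{equation} \label{eq:composite}
    S_u = \bigcap_{v \succeq u} Z_v.
  \end{equation}
  If $u \preceq v$, take an expansion $w$ of $u$ with $w \sqsubseteq v$.
  Then $S_u \subseteq Z_w \subseteq Z_v$ by \eqref{eq:contract}.
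  Conversely, let $(z,z')$ belong to the right-hand side.
  For each choice of words $w_i \approx a_i$, consider the set
  \[
    \{(z_0,\dots,z_k) \in Z^{k+1} \mid z_0 = z,\ z_k = z',\ z_{i-1} \mathrel{Z_{w_i}} z_i \text{ for } 1 \le i \le k\}.
  \]
  It is closed, and it is nonempty because $u \preceq w_1 \cdots w_k$.
  These sets form a downward directed family, so they have a common member by compactness.
  That member witnesses $z \mathrel{S_u} z'$, which proves \eqref{eq:composite}.

  By \eqref{eq:composite}, $u \preceq v$ implies $S_u \subseteq S_v$.
  Thus $(Z,(S_a))$ is a $\K(\Gamma)$-frame.

  The projections preserve edges, since $S_a \subseteq Z_a$.
  Let $(x,y) \in Z$ and $x R_a x'$.
  For each $w \approx a$ we have $x R_w x'$, and this path lifts through the bisimulation $Z$.
  So the closed set $\{y' \mid (x,y) \mathrel{Z_w} (x',y')\}$ is nonempty.
  By directedness and compactness, some $y'$ lies in all these sets, and then $(x,y) \mathrel{S_a} (x',y')$.
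  Hence the first projection is a p-morphism, and by symmetry so is the second.
  Proposition \ref{prop:product} applies.
\end{proof}

For necessity, we build a frame in which every witness required by the axioms comes in two colours.
We then build two covers of it, each of which uses witnesses of only one colour.
The test for failure is in the style of Marx and Areces \cite{MA98}, and adding witnesses step by step is standard (cf.\ \cite{Knu25}).
The essential point is that a midpoint of the wrong colour would yield a refinement.

\begin{proposition} \label{prop:negative}
  Suppose that $u_1 u_2 \preceq v_1 v_2$ and that no words $s,t$ satisfy (R1) or (R2).
  Then there are $\K(\Gamma)$-frames $G_1, G_2$ with the following properties.
  \begin{enumerate}
    \item No logic that contains $\Acc_{u_1u_2,\,v_1v_2}$ and is valid in $G_1$ and $G_2$ has CIP.
    \item If $u \ne \eps$ for all $(u,v) \in \Gamma$, then no such logic has DIP.
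    \item If $|v| \le |u|$ for all $(u,v) \in \Gamma$, then all paths in $G_1$ and $G_2$ have length at most $|u_1 u_2|$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $(u,v) \in \Gamma$ and let $x R_u y$ in a frame $F$.
  A \emph{bridge} for these data is an added path from $x$ to $y$ with label $v$, all of whose inner points are new.
  It has at least one edge because $\Gamma$ is proper.
  If $F'$ results from $F$ by adding bridges simultaneously, then for all points $x,y$ of $F$,
  \begin{equation} \label{eq:bridge}
    x R_w y \text{ in } F' \quad\text{implies}\quad x R_{w'} y \text{ in } F \text{ for some } w' \preceq w.
  \end{equation}
  Indeed, the path consists of old edges and complete bridges, and each bridge can be replaced by the path for which it was added.

  \paragraph*{The frame $H$.}
  Start with a path of distinct points with label $u_1 u_2$.
  Let $h_0$ be its first point, $h_1$ the point reached after $u_1$, and $h_2$ its last point.
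  At each of $\omega$ stages, add two bridges for every $(u,v) \in \Gamma$ and every pair $x R_u y$.
  Give colour $1$ to one bridge and its inner points, and colour $2$ to the other.
  The original points remain uncoloured.
  Let $H$ be the union of the stages.
  Every point of $H$ lies on a path from $h_0$ to $h_2$, and repeated use of \eqref{eq:bridge} gives
  \begin{equation} \label{eq:lower}
    h_0 R_w h_1 \Rightarrow u_1 \preceq w, \quad
    h_1 R_w h_2 \Rightarrow u_2 \preceq w, \quad
    h_0 R_w h_2 \Rightarrow u_1 u_2 \preceq w.
  \end{equation}

  \paragraph*{The frames $G_c$.}
  For $c \in \{1,2\}$, we construct $G_c$ together with an edge-preserving map $f \colon G_c \to H$.
  Start with a single point $g_c$, the \emph{root}, and put $f(g_c) = h_0$.
  Then alternate the following two steps $\omega$ times.
  \begin{enumerate}
    \item[(A)] For every point $x$ and every edge $f(x) R_a h$ of $H$, add a new $a$-successor $y$ of $x$ with $f(y) = h$.
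    \item[(B)] For every $(u,v) \in \Gamma$ and every pair $x R_u y$, add a bridge.
    Map it onto a bridge of colour $c$ with label $v$ from $f(x)$ to $f(y)$.
    Such a bridge exists because $f(x) R_u f(y)$.
  \end{enumerate}
  By (B), the union $G_c$ is a $\K(\Gamma)$-frame.
  By (A), $f$ is a p-morphism, and it is surjective because $h_0$ generates $H$.
  Call the root and the points added by (A) \emph{free}.
  Every other point is mapped to a point of colour $c$.

  Each point other than the root has exactly one incoming edge at the moment of its creation.
  These edges form a spanning tree of $G_c$.
  If $x$ is an ancestor of $z$ in this tree, possibly equal to $z$, let $[x,z]$ be the label of the tree path from $x$ to $z$.
  We claim:
  \begin{equation} \label{eq:free}
    \text{if $x$ is free and $x R_w z$, then $x$ is an ancestor of $z$ and $[x,z] \preceq w$.}
  \end{equation}
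  We prove this by induction on the stages.
  After step (A), the new points have no outgoing edges.
  So a nonempty path is an old path followed by at most one new tree edge, and the claim persists.
  After step (B), the free point $x$ is old.
  If $z$ is old too, we use \eqref{eq:bridge} and the induction hypothesis.
  If $z$ is an inner point of a new bridge starting at $z_0$, then the path ends with the segment of that bridge from $z_0$ to $z$.
  This segment is a tree path, and the previous case applies to the part from $x$ to $z_0$.
  This proves \eqref{eq:free}.

  \paragraph*{The formulae.}
  In $H$, make $r_i$ true only at $h_i$ for $i = 0,1,2$, and make $q$ true exactly at the points of colour $1$.
  Pull these valuations back to $G_1$ and $G_2$.
  Write $q_1$ for $q$ and $q_2$ for $\neg q$, and let
  \begin{align*}
    \alpha_c &= \Box_{u_1}\bigl(r_1 \to \Box_{u_2}(r_2 \to p_c)\bigr) \land \Box_{v_1}(\Diamond_{v_2} p_c \to q_c), \\
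    \beta &= \Diamond_{u_1}(r_1 \land \Diamond_{u_2} r_2).
  \end{align*}
  In $G_c$, make $p_c$ true at $z$ exactly when $f(z) = h_2$ and $g_c R_{u_1} y R_{u_2} z$ for some $y$ with $f(y) = h_1$.
  Then $\beta$ and the first conjunct of $\alpha_c$ are true at $g_c$.

  For the second conjunct, let $g_c R_{v_1} x R_{v_2} z$, where $p_c$ is true at $z$ with witness $y$.
  Suppose that $f(x)$ does not have colour $c$.
  Then $g_c$, $x$, and $y$ are all free.
  By \eqref{eq:free}, they are ancestors of $z$, and
  \[
    [g_c,y] \preceq u_1, \quad [y,z] \preceq u_2, \quad [g_c,x] \preceq v_1, \quad [x,z] \preceq v_2.
  \]
  Applying $f$ and \eqref{eq:lower}, we obtain $[g_c,y] \approx u_1$ and $[y,z] \approx u_2$.
  If $y$ is an ancestor of $x$, then $s = [y,x]$ and $t = [x,z]$ satisfy (R1).
  Otherwise $x$ is an ancestor of $y$, and $s = [g_c,x]$ and $t = [x,y]$ satisfy (R2).
  Both contradict the hypothesis.
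  So $f(x)$ has colour $c$, and $\alpha_c$ is true at $g_c$.

  \paragraph*{The three assertions.}
  Let $L$ be a logic as in assertion 1.
  The formula $\alpha_1 \land \alpha_2 \land \beta$ implies $\Diamond_{u_1u_2}(p_1 \land p_2)$.
  In $L$ it therefore implies $\Diamond_{v_1}\Diamond_{v_2}(p_1 \land p_2)$, and hence $\Diamond_{v_1}(q \land \neg q)$.
  Thus $L \vdash \alpha_1 \land \beta \to \neg\alpha_2$.
  An interpolant would be a formula in $r_1, r_2, q$ that is true at $g_1$ and false at $g_2$.
  This is impossible, since both roots are mapped p-morphically to $h_0$.

  Under the hypothesis of assertion 2, every bridge ends at a point that already has an incoming edge.
  So no edge of $H$ enters $h_0$, and $r_0$ holds in $G_c$ only at the root.
  A deductive interpolant for
  \[
    r_0 \to \alpha_1 \land \beta \ \vdash_L\ r_0 \to \neg\alpha_2
  \]
  would be true throughout $G_1$, hence throughout $H$, and hence throughout $G_2$.
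  This contradicts the truth of $r_0 \land \alpha_2$ at $g_2$.

  For assertion 3, the image of any path in $G_c$ extends to a path from $h_0$ to $h_2$.
  By \eqref{eq:lower}, the label $w$ of the extended path satisfies $u_1u_2 \preceq w$, so $|w| \le |u_1u_2|$.
\end{proof}

\begin{theorem} \label{thm:main}
  For every proper $\Gamma$, the following are equivalent:
  \begin{enumerate}
    \item $\K(\Gamma)$ has LIP;
    \item $\K(\Gamma)$ has CIP;
    \item $\Gamma$ has the refinement property.
  \end{enumerate}
  If $u \ne \eps$ for all $(u,v) \in \Gamma$, then they are also equivalent to DIP of $\K(\Gamma)$.
\end{theorem}
\begin{proof}
  Combine Propositions \ref{prop:positive} and \ref{prop:negative}.
\end{proof}

\begin{corollary} \label{cor:converse}
  Let $\Gamma$ be proper, and suppose that every word equivalent to a letter is a letter.
  Then $\K(\Gamma)$ has CIP if and only if it can be axiomatized by Horn axioms $\Acc_{w,b}$ with $b \in \Sigma$.
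\end{corollary}
\begin{proof}
  An expansion now replaces letters with equivalent letters.
  So CIP implies $u \sqsubseteq v$ for all $(u,v) \in \Gamma$, by Theorem \ref{thm:main} and Proposition \ref{prop:refine}.
  Then $\K(\Gamma)$ is axiomatized by the axioms $\Acc_{w,b}$ with $w \preceq b$.
  The converse is Corollary \ref{cor:horn}.
\end{proof}

The hypothesis on letters holds if $|u| \le |v|$ for all $(u,v) \in \Gamma$, and also if $|u| \ge |v|$ for all $(u,v) \in \Gamma$.

\begin{corollary}
  There is an alphabet $\Sigma$ for which it is undecidable whether $\K(\Gamma)$ has CIP, given a finite proper $\Gamma$.
  The same holds for LIP and DIP.
\end{corollary}
\begin{proof}
  By the Novikov--Boone theorem (see \cite{Rot95}), there is a finitely presented group $A$ with undecidable word problem.
  Present $A$ as a semigroup, by finitely many relations between nonempty words over a finite alphabet $\Sigma_0$ that has a letter $e$ for the identity.
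  Let $\Gamma_0$ contain both orientations of each relation.
  Put $\Sigma = \Sigma_0 \cup \{b\}$ with $b$ new.
  For nonempty $w \in \Sigma_0^*$, let $\Gamma_w = \Gamma_0 \cup \{(bwb, beb)\}$.
  We show that $\Gamma_w$ has the refinement property exactly when $w = 1$ in $A$.

  Suppose that $w = 1$ in $A$. Then the additional pair is redundant, and rewriting acts separately on the blocks between occurrences of $b$.
  So it suffices to check the condition of Proposition \ref{prop:refine} for nonempty $u,v \in \Sigma_0^*$ that are equal in $A$.
  Write $v = av'$ with $a$ a letter, and let $z$ represent the inverse of $v'$.
  Then $uzv'$ is an expansion of $u$, obtained by expanding its last letter.
  Also $uz \approx a$, so $uzv' \sqsubseteq v$.

  Conversely, suppose that $b(wb) \preceq b(eb)$ has a refinement.
  The only word comparable with $b$ is $b$ itself, so both (R1) and (R2) yield $wb \preceq eb$.
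  Only $\Gamma_0$ applies to words with a single $b$.
  Hence $w = 1$ in $A$.
\end{proof}

\section{Frames with a hub} \label{sec:hub}

In this section we give an obstruction to interpolation that applies to arbitrary logics.
It assumes neither completeness nor any particular form of axioms.

\begin{definition}
  A \emph{hub} of a frame is a point $h$ such that $x R_a h$ and $h R_a x$ for all points $x$ and all $a \in \Sigma$.
\end{definition}

We need the following standard consequence of DIP, a form of Robinson's joint consistency (cf.\ \cite{GM05}).

\begin{proposition} \label{prop:robinson}
  Suppose that $L$ has DIP, and let $P, P_1, \dots, P_N$ be disjoint sets of variables.
  For $1 \le c \le N$, let $M_c$ be a model on an $L$-frame, and let $T_c$ be the set of formulae in $P \cup P_c$ that are true throughout $M_c$.
  If all the $T_c$ contain the same formulae in $P$, then $L \cup T_1 \cup \dots \cup T_N$ is true throughout some model.
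\end{proposition}
\begin{proof}
  We show by induction on $n$ that every formula $\eta$ in $P$ with $T_1 \cup \dots \cup T_n \vdash_L \eta$ belongs to $T_1$.
  For $n = 1$ this is soundness.
  For $n > 1$, we have $\alpha \vdash_L \Box^{\le d}\beta \to \eta$ for some $d$, some conjunction $\alpha$ of members of $T_1 \cup \dots \cup T_{n-1}$, and some $\beta \in T_n$.
  A deductive interpolant is a formula in $P$, so it belongs to $T_1$ by the induction hypothesis, and hence to $T_n$.
  Therefore $\eta$ belongs to $T_n$, and hence to $T_1$.

  In particular, $\bot$ is not derivable from $T_1 \cup \dots \cup T_N$.
  The canonical model of the set of all formulae derivable from this union is as required.
\end{proof}

In the next proof we combine many frames, each of which records the path taken so far until that path meets its hub.
A short path meets only a few of the hubs, so a majority vote recovers it.

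\begin{theorem} \label{thm:hub}
  If $L$ has DIP and is valid in every finite frame with a hub, then $L \subseteq \KD$.
\end{theorem}
\begin{proof}
  Let $\theta \notin \KD$ have modal depth at most $d$, where $d \ge 1$, and put $N = 2d+3$.
  The formula $\theta$ fails in a finite serial model. Let $I$ be the set of points of that model.
  Call $C = I \times \{1,\dots,N\}$ the set of \emph{colours}, and call $c$ the \emph{type} of the colour $(i,c)$.

  Consider the tree $(\Sigma \times C)^*$, in which the $a$-successors of $v$ are the words $v(a,\gamma)$ with $\gamma \in C$.
  It maps p-morphically into the finite model, with the root sent to any prescribed point.
  So we can fix a valuation on the tree that refutes $\theta$ at the root.

  For $1 \le c \le N$, let $F_c$ have the set of points $\mathbb{Z}_{d+1} \times (\Sigma \times C)^d$.
  The colour and type of a point $(n,w)$ are those occurring in the last letter of $w$.
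  The \emph{ordinary} $a$-edges lead from $(n, w_1 \cdots w_d)$ to $(n+1, w_2 \cdots w_d (a,\gamma))$, for all $\gamma \in C$.
  In addition, choose one point of type $c$ and add the edges that make it a hub.
  Then $F_c$ is an $L$-frame.

  Use a shared variable $q_\gamma$ for each colour $\gamma$, and a private variable $p_{c,x}$ naming each point $x$ of $F_c$.
  Every point has $a$-successors of all colours, for every $a$.
  So points of the same colour in any of the $F_c$ are bisimilar with respect to the shared variables.
  Let $M$ be the model given by Proposition \ref{prop:robinson}.
  Since the $F_c$ are finite, the following facts are expressed by formulae in the sets $T_c$, and therefore hold in $M$.
  \begin{itemize}
    \item Every point has exactly one colour, and has $a$-successors of all colours for every $a$.
    \item For each $c$, every point $g$ satisfies $p_{c,x}$ for exactly one $x$, which we denote by $\pi_c(g)$.
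    \item Each map $\pi_c$ preserves colours and labelled edges.
  \end{itemize}

  Fix a point $g_0$ of $M$, and let $n_c$ be the first coordinate of $\pi_c(g_0)$.
  For $v \in (\Sigma \times C)^*$ with $|v| \le d$, say that $c$ \emph{reads $v$ at $g$} if $\pi_c(g) = (n_c + |v|, w)$ and $v$ is a suffix of $w$.
  Each $c$ reads exactly one word at each point.
  Let $\rho_v$ be a Boolean combination of the private variables saying that more than half of the indices read $v$.
  These formulae are mutually exclusive in $M$.

  The \emph{trace} of a path $g_0 R_{a_1} g_1 \cdots R_{a_t} g_t$ is the word $v = (a_1,\gamma_1) \cdots (a_t,\gamma_t)$, where $\gamma_s$ is the colour of $g_s$.
  Suppose that $t \le d$.
  If none of $g_0, \dots, g_t$ has type $c$, then the image of the path under $\pi_c$ uses only ordinary edges, so $c$ reads $v$ at $g_t$.
  At least $N - (d+1) > N/2$ indices are of this kind.
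  Hence $\rho_v$ is true at $g_t$.

  Let $\sigma$ substitute for each variable $p$ of $\theta$ the disjunction of those $\rho_v$ for which $p$ is true at $v$ in the tree.
  Suppose that a path from $g_0$ to $g$ has trace $v$, and that $\eta$ is a subformula of $\theta$ of depth at most $d - |v|$.
  By induction on $\eta$, the formula $\sigma(\eta)$ is true at $g$ if and only if $\eta$ is true at $v$.
  The atomic case follows from the preceding paragraph.
  For $\Box_a$, the $a$-successors of $g$ extend the trace by exactly the letters $(a,\gamma)$ with $\gamma \in C$.
  Thus $\sigma(\theta)$ is false at $g_0$, and so $\theta \notin L$.
\end{proof}

\begin{corollary} \label{cor:ls}
  Let $X$ be a set of Lemmon--Scott axioms, none of which is Horn.
  Then DIP, CIP, and LIP of $\K + X$ are equivalent.
  They hold if and only if every $\LS(u,v;u',v') \in X$ satisfies $uv = u'v'$ and $\eps \in \{u,u'\}$.
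  In that case $\K + X$ has a variable-free axiomatization.
\end{corollary}
\begin{proof}
  Every non-Horn axiom is valid in frames with a hub.
  If $v$ and $v'$ are both nonempty, the hub serves as the point $z$ in the frame condition.
  Otherwise one of them has length at least two, and its relation is universal.

  So DIP implies that each axiom in $X$ belongs to $\KD$, and hence is valid in the tree $(\Sigma \times \{0,1\})^*$.
  From the root, reach $y$ along $u$ using only the bit $0$, and reach $y'$ along $u'$ using only the bit $1$.
  The point $z$ given by the frame condition shows that $uv = u'v'$.
  Since $y$ and $y'$ are both prefixes of $z$, one of $u,u'$ is empty.

  Conversely, suppose that $uv = u'v'$ and, by symmetry, that $u = \eps$.
  The axiom is then $\Box_{u'}\Box_{v'} p \to \Box_{u'}\Diamond_{v'} p$, which axiomatizes the same logic as $\Box_{u'}\Diamond_{v'}\top$.
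  Corollary \ref{cor:horn} gives LIP.
\end{proof}

Corollaries \ref{cor:horn} and \ref{cor:ls} together settle these three properties for every single polymodal Lemmon--Scott axiom.

\begin{example}
  Let $|\Sigma| = 1$.
  Frames with a hub validate the weak transitivity axiom $\Box^{\le n} p \to \Box^{n+1} p$ for $n \ge 2$.
  They also validate $\mathsf{M}p \to \mathsf{N}p$, for strings $\mathsf{M}, \mathsf{N}$ of boxes and diamonds, in each of the following cases:
  $\mathsf{M}$ ends in $\Box\Box$; $\mathsf{N}$ ends in $\Diamond\Diamond$; or $\mathsf{M}$ ends in $\Box$ and $\mathsf{N}$ ends in $\Diamond$.
  So a logic axiomatized by any set of these formulae lacks DIP unless it is contained in $\KD$.
\end{example}

\section{ULIP and the unimodal classifications} \label{sec:ulip}

We first show that ULIP never needs a separate argument in a normal logic.

\begin{theorem} \label{thm:ulip}
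  A logic has ULIP if and only if it has both UIP and LIP.
\end{theorem}
\begin{proof}
  Let $L$ have UIP and LIP, and let $\varphi, P^+, P^-$ be given.
  Let $d$ be the modal depth of $\varphi$, and put $P = \Var(\varphi) \cap (P^+ \cup P^-)$.
  Take a fresh variable $p'$ for each $p \in P$, and let $\varphi'$ result from $\varphi$ by replacing each such $p$ with $p'$.
  Let $\theta$ be the conjunction of $\varphi'$ and the following formulae, for $p \in P$:
  \begin{align*}
    &\Box^{\le d}(p \to p') && \text{if } p \in \Var^-(\varphi) \setminus P^-, \\
    &\Box^{\le d}(p' \to p) && \text{if } p \in \Var^+(\varphi) \setminus P^+.
  \end{align*}
  By UIP, let $\chi_0$ be a post-interpolant of $\theta$ that eliminates the primed variables.
  By LIP, let $\chi$ be a Lyndon interpolant of $\theta \to \chi_0$.
  We show that $\chi$ is a post-interpolant for $\varphi, P^+, P^-$.

  Every unprimed variable in $\Var^\bullet(\theta)$ lies in $\Var^\bullet(\varphi) \setminus P^\bullet$, so (i) holds.
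  Substituting $p$ for each $p'$ in $\theta \to \chi$ gives (ii).

  For (iii), let $L \vdash \varphi \to \psi$ with $\Var^\bullet(\psi) \cap P^\bullet = \emptyset$ for both signs.
  After renaming, we may assume that $\psi$ has no primed variables.
  Define a substitution on $P$ by
  \[
    \sigma(p) =
    \begin{cases}
      p \lor p' & \text{if } p \notin P^-, \\
      p \land p' & \text{if } p \notin P^+, \\
      p' & \text{if } p \in P^+ \cap P^-.
    \end{cases}
  \]
  In these three cases, $p$ occurs in $\psi$ at most negatively, at most positively, and not at all, respectively.
  Hence $L \vdash \sigma(\psi) \to \psi$.

  We also have $L \vdash \theta \to \sigma(\varphi)$.
  To see this, start from $\varphi'$ and replace the variables $p'$ with $\sigma(p)$ one at a time.
  Suppose that $p \notin P^-$.
  If $p \in \Var^-(\varphi)$, then $\theta$ implies $\Box^{\le d}(p' \leftrightarrow \sigma(p))$, which justifies the replacement.
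  Otherwise $p'$ occurs only positively and implies $\sigma(p)$, so monotonicity justifies it.
  The case $p \notin P^+$ is dual.

  Since $L \vdash \sigma(\varphi) \to \sigma(\psi)$, we obtain $L \vdash \theta \to \psi$.
  Thus $L \vdash \chi_0 \to \psi$, and so $L \vdash \chi \to \psi$.
\end{proof}

Together with Theorem \ref{thm:main}, this shows that UIP and ULIP coincide for $\K(\Gamma)$ whenever $\Gamma$ is proper.

From now on, let $|\Sigma| = 1$.
We need three propositions about uniform interpolation.
The first adapts the argument of Ghilardi and Zawadowski \cite{GZ95}.

\begin{proposition} \label{prop:nouip}
  If $m \ge 2$ and $\K + \Acc_{m,1} \subseteq L \subseteq \SF$, then $L$ lacks UIP.
\end{proposition}
\begin{proof}
  Let
  \[
    \varphi = p \land q \land \Box^{\le m-1}\bigl(p \land q \to \Diamond(\neg q \land \Diamond(p \land q))\bigr).
  \]
  Put $\psi_0 = \top$ and $\psi_{j+1} = \Diamond(\neg q \land \Diamond(q \land \psi_j))$.
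  Since $L \vdash \Box^{\le m-1}\eta \to \Box\Box^{\le m-1}\eta$ for all $\eta$, we have $L \vdash \varphi \to \Diamond(\neg q \land \Diamond\varphi)$.
  Hence $L \vdash \varphi \to \psi_j$ for all $j$.

  Consider the $\SF$-frame $\mathbb{N} \cup \{\omega_0,\omega_1\}$, in which $n$ sees $0,\dots,n$ and the $\omega_i$ see everything.
  Regard the $\omega_i$ as greater than all numbers.
  Make $q$ true at $\omega_0$ and at the even numbers, and make $p$ true only at $\omega_0$.
  Then $\varphi$ is true at $\omega_0$.

  Any two points $\ge 2t$ that agree on $q$ satisfy the same formulae in $q$ of depth at most $t$.
  For the induction step, let $x,x' \ge 2t+2$ and let $x$ see $y$.
  If $y < 2t$, then $x'$ sees $y$ too.
  Otherwise $x'$ sees a point of $\{2t,2t+1\}$ that agrees with $y$ on $q$, and the induction hypothesis applies.

  A post-interpolant of $\varphi$ eliminating $p$, of depth $t$, would therefore be true at $2t$.
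  But it would imply $\psi_{t+1}$, which is false at $2t$.
\end{proof}

The second uses Visser's layered bisimulations \cite{Vis96}.

\begin{proposition} \label{prop:graded}
  The logics $\K + \Diamond^i p \to \Box^i p$ and $\K + \Diamond^i \Box p \to \Box^{i+1} p$ have UIP.
\end{proposition}
\begin{proof}
  Let $L$ be one of them, let $\varphi$ have depth $d$, and let $P$ be a finite set of variables.
  Put $Q = \Var(\varphi) \setminus P$.
  Up to equivalence there are finitely many formulae in $Q$ of depth at most $d$.
  Let $\chi$ be the conjunction of those that $\varphi$ implies in $L$.

  Suppose that $\psi$ avoids $P$ and that $L \nvdash \chi \to \psi$.
  Then $\chi \land \neg\psi$ is true at a point $y_0$ of a model $M'$ on an $L$-frame.
  Write $\sim_t$ for $t$-bisimilarity with respect to $Q$.
  By the choice of $\chi$, the formula $\varphi$ is true at some point $x_0 \sim_d y_0$ of a model $M$ on an $L$-frame.

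  Form a frame whose points are the triples $(t,x,y)$ with $0 \le t \le d$ and $x \sim_{d-t} y$, together with the triples $(t,\ast,y)$ with $t > d$.
  Here $x$ ranges over $M$ and $y$ over $M'$.
  Its edges lead from $(t,x,y)$ to $(t+1,x',y')$ when $y$ sees $y'$ and either $t \ge d$ or $x$ sees $x'$.

  This is an $L$-frame.
  Indeed, the two points in the conclusion of the frame condition have equal levels for the first logic and consecutive levels for the second.
  The condition holds in their $M'$-coordinates.
  If both levels are at most $d$, it holds in their $M$-coordinates as well; otherwise those coordinates impose no constraint.

  Evaluate the variables of $\varphi$ at the $M$-coordinate on levels at most $d$, and evaluate everything else at the $M'$-coordinate.
  Then $(0,x_0,y_0)$ is $d$-bisimilar to $x_0$ with respect to $\Var(\varphi)$, and bisimilar to $y_0$ with respect to $\Var(\psi)$.
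  Hence $L \nvdash \varphi \to \psi$, and $\chi$ is a post-interpolant.
\end{proof}

The third extends the local tabularity of $\mathbf{K5}$, due to Nagle and Thomason \cite{NT85}.

\begin{proposition} \label{prop:tabular}
  The following logics are locally tabular:
  \begin{enumerate}
    \item $\K + \Diamond^i \Box p \to \Box^k p$, where $i \ge 1$, $k \ne i+1$, and $(i,k) \ne (1,0)$;
    \item $\K + \Diamond^i p \to \Box^k p$, where $i \ne k$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The frame condition of the first logic is
  \[
    C(i,k)\colon \quad x R^i y \text{ and } x R^k z \text{ imply } y R z.
  \]
  For the second logic we may assume that $i < k$.
  Its frames satisfy $C(k,i+1)$, so by completeness it extends a logic of the first kind.
  It remains to treat the first kind.

  In a frame satisfying $C(i,k)$, let $W_s$ be the set of endpoints of paths of length $s$.
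  It is closed under successors.
  We find $s \ge 0$ and $D \ge 1$, depending only on $i$ and $k$, such that within $W_s$,
  \begin{equation} \label{eq:siblings}
    x R^D x \text{ for all } x, \qquad\text{and}\qquad x R y \text{ and } x R y' R z \text{ imply } y R z.
  \end{equation}

  Suppose first that $k \le i$, and let $e = i-k$.
  By $C(i,k)$, if $z \in W_k$ and $z R^e y$, then $y R z$.
  So every point of $W_i$ lies on a closed path of length $e+1$, and $R^e \subseteq R^{-1}$ within $W_i$.
  Take $s = i$ and $D = e+1$, and let $x R y$ and $x R y' R z$ in $W_i$.
  \begin{itemize}
    \item If $e \ge 2$, choose $x' \in W_i$ with $x' R^{e-2} x$.
    Then $x' R^e z$, so $z R x'$. Hence $z R^e y$, and so $y R z$.
    \item If $e = 1$, then $k \ge 1$ and $R$ is symmetric on $W_i$, so nonempty paths can be lengthened by two steps.
    For odd $k$, we have $y' R^i y$ and $y' R^k z$.
    For even $k$, we have $x R^i y$ and $x R^k z$.
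    In both cases $y R z$.
    \item If $e = 0$, then $R$ is reflexive on $W_i$, and hence Euclidean there by $C(i,i)$.
    So $y' R y$, and then $y R z$.
  \end{itemize}

  Now suppose that $\delta = k-i-1$ is positive.
  Within $W_i$ we have $R^{1+\delta} \subseteq R$, and hence $R^{i+j\delta} \subseteq R^i$ for all $j$.
  Choose $i' = i+j\delta \ge k$.
  Then $W_i$ satisfies $C(i',k)$, and the previous case gives \eqref{eq:siblings} with $s = i+i'$.

  Let $x \in W_s$.
  By \eqref{eq:siblings} and induction on $t$, all points of $R^t(x)$ have the same set of successors, namely $R^{t+1}(x)$.
  In particular $R^{D+1}(x) = R(x)$.
  Over a fixed finite set of variables, the bisimulation type of $x$ is therefore determined by its own truth assignment and the sets of truth assignments occurring in $R(x), \dots, R^D(x)$.
  So points of $W_s$ have only finitely many bisimulation types, over all models on such frames.

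  The successors of a point of $W_{t-1}$ lie in $W_t$.
  By downward induction, the same finiteness holds for $W_{s-1}, \dots, W_0$.
  Local tabularity follows by completeness.
\end{proof}

\begin{theorem} \label{thm:ls}
  Let $L = \K + \Diamond^i \Box^j p \to \Box^k \Diamond^l p$.
  \begin{enumerate}
    \item DIP, CIP, and LIP of $L$ are equivalent.
    They hold if and only if either $j+l \le 1$, or $i+j = k+l$ and $ik = 0$.
    \item UIP and ULIP of $L$ are equivalent.
    They hold if and only if $L$ has CIP and $(i,j,k,l)$ is not of the form $(0,1,m,0)$ or $(m,0,0,1)$ with $m \ge 2$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Part 1 follows from Corollaries \ref{cor:horn} and \ref{cor:ls}.
  The equivalence in part 2 then follows from Theorem \ref{thm:ulip}.
  The excluded tuples give $\K + \Acc_{m,1}$, which lacks UIP by Proposition \ref{prop:nouip}.

  Suppose that $L$ has CIP and that the tuple is not excluded.
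  If $j+l \ge 2$, then $L$ has a variable-free axiomatization and Fact \ref{fact:kur} applies.
  Otherwise we may assume by symmetry that $l = 0$ and $j \le 1$.
  If $k = i+j$, we use Proposition \ref{prop:graded}.
  If $j = 1$, $k = 0$, and $i \le 1$, then $L$ is $\KT$ or $\KB$.
  In every remaining case $L$ is locally tabular by Proposition \ref{prop:tabular}.
  Fact \ref{fact:kur} covers the last two situations.
\end{proof}

We finally classify arbitrary sets of unimodal reduction principles, without assuming properness.

\begin{theorem} \label{thm:sets}
  Let $\Gamma \subseteq \mathbb{N} \times \mathbb{N}$ and $L = \K + \{\Box^n p \to \Box^m p \mid (m,n) \in \Gamma\}$.
  \begin{enumerate}
    \item CIP and LIP of $L$ are equivalent. They hold if and only if one of the following is true:
    \begin{enumerate}
      \item $L$ can be axiomatized by axioms $\Acc_{m,n}$ with $n \le 1$ and variable-free formulae;
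      \item $L = \K + \Box p \leftrightarrow \Box^{d+1} p$ for some $d \ge 1$.
    \end{enumerate}
    \item UIP and ULIP of $L$ are equivalent.
    They hold if and only if either $L \in \{\K, \KT\}$, or $L$ has CIP and $(k,0) \in \Gamma$ for some $k \ge 1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The logics in (a) have LIP by Corollary \ref{cor:horn}.
  The logic in (b) is given by the proper set $\{(1,d+1),(d+1,1)\}$.
  For this set, $m \preceq n$ means that $m = n = 0$ or that $m$ and $n$ are positive and congruent modulo $d$.
  In the latter case, choose $j \ge 0$ with $m+jd \ge n$.
  Then $m+jd$ is an expansion of $m$, and $m+jd \sqsubseteq n$.
  So this logic has LIP by Propositions \ref{prop:refine} and \ref{prop:positive}.

  For the remaining assertions, discard the trivial pair $(0,0)$ and assume that $L$ has CIP.

  \paragraph*{Case 1: $\Gamma$ is proper.}
  If $1$ is equivalent only to itself, then $L$ is axiomatized by axioms $\Acc_{m,1}$, by Corollary \ref{cor:converse}.

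  Otherwise, let $d \ge 1$ be least with $1 \approx 1+d$.
  Positive numbers congruent modulo $d$ are then equivalent.
  Conversely, let $m \preceq n$ with $m,n \ge 1$, and let $c \in \{0,\dots,d-1\}$ be the residue of $n-m$ modulo $d$.
  Adding a suitable number to both sides gives $1 \preceq 1+c$.
  Hence $1 \preceq 1+c \preceq \dots \preceq 1+dc \approx 1$, so $c = 0$ by minimality.
  Thus $\preceq$ is congruence modulo $d$ on the positive numbers.
  If no positive $n$ satisfies $0 \preceq n$, then (b) holds.
  If some positive $n$ does, then $0 \sqsubseteq n$ by Theorem \ref{thm:main} and Proposition \ref{prop:refine}.
  This gives $0 \preceq 1$ and $d = 1$, so $L = \SF = \K + \Acc_{0,1} + \Acc_{2,1}$.

  In each of these situations $L \subseteq \SF$, and $L$ contains some $\Acc_{m,1}$ with $m \ge 2$ unless it is $\K$ or $\KT$.
  Part 2 follows from Proposition \ref{prop:nouip} and Fact \ref{fact:kur}.

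  \paragraph*{Case 2: $(k,0) \in \Gamma$ for some $k \ge 1$.}
  By Proposition \ref{prop:tabular}, $L$ is locally tabular.
  So it suffices to prove (a), which then gives both LIP and ULIP.

  In a frame validating $\Acc_{k,0}$, every path of length $k$ is closed.
  Hence a point on a nonempty closed path has exactly one successor and one predecessor.
  The frame is therefore a disjoint union of directed cycles and of an acyclic part with no path of length $k$.
  A cycle is an $L$-frame exactly when its length divides $d = \gcd\{m-n \mid (m,n) \in \Gamma\}$, and $d$ divides $k$.

  Let $h$ be the greatest length of a path in an acyclic $L$-frame, with $h = -1$ if there is no such frame.
  Put $\Gamma_0 = \{(m,n) \in \Gamma \mid m \le h\}$.
  Every $(m,n) \in \Gamma_0$ satisfies $1 \le n \le m$.
  Otherwise, applying the axiom to a path of length $h$ would produce a cycle or a longer path.
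  The acyclic $L$-frames are exactly the $\K(\Gamma_0)$-frames with no path longer than $h$.
  For the rest of the proof, $\preceq$ and $\sqsubseteq$ refer to the proper set $\Gamma_0$.
  Thus $m \preceq n$ implies $m \ge n$, and $\approx$ is equality.

  We claim that $m \preceq n$ and $m \le h$ imply $m \sqsubseteq n$.
  Take a counterexample with $m$ least. Then $n \ge 2$.
  Consider the inequality with $u_1 = m$, $u_2 = 0$, $v_1 = 1$, and $v_2 = n-1$.
  Condition (R1) would give $0 \preceq n-1$, which is false.
  Condition (R2) would give $m = s+t$ with $s \preceq 1$ and $t \preceq n-1$.
  Then $t < m$, so $t \sqsubseteq n-1$ by minimality, and $m \sqsubseteq n$ after all.
  So Proposition \ref{prop:negative} applies to $\Gamma_0$.
  Its frames have no path longer than $m \le h$, so they are $L$-frames, and $L$ lacks CIP.
  This contradiction proves the claim.

  By the claim, the axioms from $\Gamma_0$ follow from the axioms $\Acc_{m,1}$ with $m \preceq 1$.
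  The description of frames above now shows that $L$ has the same frames as
  \[
    \K + \{\Acc_{m,1} \mid m \preceq 1\} + \Acc_{k,0} + \Acc_{k+d,0} + (\Diamond^{h+1}\top \to \Diamond^k\top).
  \]
  Both logics are complete by Fact \ref{fact:canonical}, so they are equal. This proves (a).
\end{proof}

\begin{corollary}
  The logic $\K + \Box^n p \to \Box^m p$ has DIP, CIP, and LIP if $n \le 1$ or $m = n$, and has none of them otherwise.
  It has UIP and ULIP if $n = 0$, $m = n$, or $(m,n) = (0,1)$, and has neither otherwise.
\end{corollary}
\begin{proof}
  Apply Theorem \ref{thm:ls} to the tuple $(0,n,m,0)$.
\end{proof}

\begin{remark}
  This completes the comparison begun in \cite{Sat25}.
  Over $\mathbf{N}$ every $\Acc_{m,n}$ yields ULIP, whereas over $\K$ every nontrivial $\Acc_{m,n}$ with $n \ge 2$ destroys even DIP.
  Two polymodal questions are not settled here: a criterion for CIP when $\Gamma$ is not proper, and a criterion for UIP.
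\end{remark}

\end{document}
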